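\documentclass[leqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\Y{\mathbb Y}
\def\T{\mathbb T}
\def\tor{\mathcal T}
\def\M{\mathbf M}
\def\a{\alpha}
\def\e{\epsilon}
\def\spt{\operatorname{spt}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\numberwithin{equation}{section}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\begin{document}

\begin{center}\Large\textbf{A sharp angle criterion for the Almgren-minimality of unions of two planes in $\R^4$}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm

\centerline{\large\textbf{Abstract.}}

\bigskip

Morgan conjectured that the union of two planes in $\R^4$ with characteristic angles $\a_1\le\a_2$ is Almgren-minimal if and only if $\a_1+\a_2\ge\frac{2\pi}3$. We prove this whenever $\a_1\ge\a_*$, where $\a_*\approx42.41^\circ$ is explicit. In particular, two complex lines in $\C^2$ form a minimal cone exactly when their angle is at least $60^\circ$. At the threshold, Lawlor's comparison surfaces, whose singular set is an ellipse, are minimal as well. The proof lowers to zero the weight of the places where the sheets of a competitor overlap, and follows the energies of the associated harmonic maps. These satisfy a sharp differential inequality, because the energy of a harmonic map to a flat torus controls the $L^2$ norm of its number of preimages. The range $\frac\pi6\le\a_1<\a_*$ of the conjecture remains open.

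\bigskip

\section{Introduction and preliminaries}

\subsection{Introduction}

Almgren \cite{Al76} models a soap film by a closed set whose area cannot be lowered by a local Lipschitz deformation. The deformation may press several sheets together, and their common image is then counted once. This is what produces the singularities seen in real films. It is also what makes the minimality of a given set hard to prove.

The local models of minimal sets are the minimal cones. For 2-dimensional sets in $\R^3$ there are three of them, the plane, the $\Y$ set and the $\T$ set, and Taylor \cite{Ta} showed that a minimal set is locally $C^1$ equivalent to one of these. David \cite{DJT,DEpi} extended the regularity theory to $\R^n$, where the list of cones is unknown as soon as $n\ge4$.

The simplest new candidates in $\R^4$ are the unions of two transversal planes. The relative position of the planes is given by two characteristic angles $0<\a_1\le\a_2\le\frac\pi2$, and one would like to know which angles give a minimal cone. For mass minimizing currents the corresponding question is answered by the angle criterion of Lawlor \cite{La89} and Nance \cite{Na}. For soap films, Morgan \cite{Mo93} conjectured a criterion in every dimension, which in $\R^4$ reduces to
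\be\label{morgan} \a_1+\a_2\ge\frac{2\pi}3.\ee
Lawlor \cite{La94} proved that \eqref{morgan} is necessary. In the other direction, Liang \cite{Li13} proved that the union is minimal when both angles are close enough to $\frac\pi2$. Her proof is by compactness and gives no value for the angle. It was later extended to other notions of minimality, to higher dimensions and to other cones \cite{LiTop,LiHigh,Li18}, always near the orthogonal position. See \cite{HLZ} for a recent account of the known minimal cones.

In this article we reach the conjectured threshold. The result is easiest to state for equal angles, which is the case of two complex lines in $\C^2$.

\begin{thm}\label{equal}The union of two distinct planes in $\R^4$ with characteristic angles $(\a,\a)$ is a minimal cone if and only if $\a\ge\frac\pi3$.\end{thm}

This follows from Lawlor's theorem and our main result.

\begin{thm}[sharp angle criterion]\label{main}Set
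$$\a_*=2\arctan\frac{\sqrt3}{1+2\sqrt3}\approx42.41^\circ.$$
Let $P^1,P^2$ be two planes in $\R^4$ with characteristic angles $\a_2\ge\a_1\ge\a_*$. Then $P^1\cup P^2$ is a minimal cone if and only if $\a_1+\a_2\ge\frac{2\pi}3$.\end{thm}

We also describe what happens above the threshold and on it. Lawlor's surface $\Sigma$, which we recall in Section \ref{sec:lawlor}, consists of a flat filled ellipse and two smooth minimal annuli attached along its boundary, one asymptotic to each plane.

\begin{thm}\label{more}Let $P=P^1\cup P^2$ be as in Theorem \ref{main}.

(1) If $\a_1>\a_*$ and $\a_1+\a_2>\frac{2\pi}3$, then every deformation of $P$ in a ball $B$ that has the same measure as $P$ in $B$ is the union of $P$ and an $H^2$-null set.

(2) If $\a_1+\a_2=\frac{2\pi}3$, then $\Sigma$ is a minimal set in the whole $\R^4$.\end{thm}

\begin{rem}
1) We know of no earlier proof of minimality for a pair of planes in $\R^4$ on the line $\a_1+\a_2=\frac{2\pi}3$. On this line $\a_1$ runs from $30^\circ$ to $60^\circ$, so Theorem \ref{main} covers more than half of it. We do not settle the pairs that satisfy \eqref{morgan} with $\frac\pi6\le\a_1<\a_*$; see Remark \ref{open}.

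2) At the threshold there is a natural paired calibration in the sense of \cite{LM}. Two forms $\omega^1,\omega^2$ calibrate the two planes, and $\omega^1+\omega^2$ has comass 1. This controls competitors whose two sheets overlap once, with matching orientations. But $\omega^1-\omega^2$ has comass $\sqrt3$, and a deformation can stack the sheets with any integer multiplicities. Our proof has to deal with all such overlaps, while losing nothing on $\Sigma$.
\end{rem}

\bigskip

Let us explain how Theorem \ref{main} is proved.

We may assume that the competitor is polyhedral. Each face then carries a pair of integers $(a,b)$, the multiplicities with which the two planes cover it. We shrink the competitor and insert it into two flat tori, to get a finite complex $K$ without boundary. The area of $K$ is a sum of Dirichlet energies of four coordinate functions, and we replace each of them by the harmonic function with the same periods.

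Suitable pairs of these functions define maps from $K$ to $\R^2/\Z^2$. The usual projection argument says that the energy of such a map is at least the $L^1$ norm of its number of preimages $n$. For a harmonic map we show that the energy is at least the $L^2$ norm of $n$, and that this stays true if the faces are given weights.

For the maps we use, $n\ge2$ except over the overlaps. So we give the overlaps a weight $s\in[0,1]$ and regard the minimal energies as functions of $s$. The $L^2$ estimate bounds the deficit of energy by the area of the image of the overlaps. That area is in turn bounded by the derivatives of the energies in $s$. We get a differential inequality that can be integrated explicitly.

We use it twice: first to remove the faces where $a=b$, and then to remove the other faces where $a-b$ is even. The remaining faces form a cycle modulo 2, for which the projection argument for orthogonal planes is enough. The first removal produces the angle $\frac{2\pi}3$. The second one is where we need $\a_1\ge\a_*$.

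Several ingredients have a history. The $L^2$ estimate rests on the 2-dimensional case of Serre's inequality for divergence-free positive tensors \cite{Se}. Projections of the stress tensor of a varifold are used in \cite{DP,FT} to prove Michael--Simon inequalities. Bounding an effective conductivity by means of a determinant is familiar in the theory of composites \cite{Mi}. Cycles modulo 2 were used to control overlaps in \cite{YY,HLZ}.

\bigskip

The article is organized as follows.

Subsection 1.2 fixes the notation. In Section \ref{sec:poly} we reduce the problem to polyhedral chains. In Section \ref{sec:complex} we build the complex $K$ and its harmonic functions. Section \ref{sec:L2} contains the $L^2$ estimate, and Section \ref{sec:remove} the differential inequality. In Section \ref{sec:lawlor} we recall Lawlor's surfaces. The theorems are proved in Section \ref{sec:concl}, which also gives a version for planes of higher dimension.

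\subsection{Preliminaries}

$\bullet$ $H^d$ is the $d$-dimensional Hausdorff measure, and planes pass through the origin;

\noindent$\bullet$ $\tor=\R^2/\Z^2$ is the flat torus of area 1, with coordinates $y=(y_1,y_2)$;

\noindent$\bullet$ $Jf$ is the signed Jacobian of a map $f=(f_1,f_2)$ on an oriented Euclidean triangle.

\begin{defn}[deformations and minimal sets]A deformation in a closed ball $B\subset\R^n$ is a Lipschitz map $\varphi:\R^n\to\R^n$ with $\varphi(B)\subset B$ that is the identity outside $B$. We also call $\varphi(E)$ a deformation of $E$ in $B$. A closed set $E$ of locally finite $H^d$ measure is (Almgren) minimal if
$$H^d(E\cap B)\le H^d(\varphi(E\cap B))$$
for all such $B$ and $\varphi$.\end{defn}

In $\R^n$ this agrees with the definition by one-parameter families of maps; see \cite[Remark 1.19]{Li13}.

Two planes $P^1,P^2$ have characteristic angles $0\le\a_1\le\a_2\le\frac\pi2$ if they have orthonormal bases $(e_1,e_2)$ and $(e_1',e_2')$ with $\langle e_i,e_j'\rangle=\delta_{ij}\cos\a_j$. When $\a_1>0$ we write a point of $\R^4$ as $\sum_j(z_je_j+w_je'_j)$. Thus $P^1=\{w=0\}$ and $P^2=\{z=0\}$. Set
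\be c_j=\cos\a_j,\qquad u_j=z_j+w_j,\qquad v_j=z_j-w_j.\ee
The square of the Euclidean norm is then
\be\label{metric} g_c=\sum_{j=1}^2(z_j^2+w_j^2+2c_jz_jw_j)=\frac12\sum_{j=1}^2\big[(1+c_j)u_j^2+(1-c_j)v_j^2\big].\ee
It will be convenient to keep the coordinates and the set $P=P^1\cup P^2$ fixed, and to let $c=(c_1,c_2)$ vary in $(-1,1)^2$.

\section{Reduction to polyhedral chains}\label{sec:poly}

We use chains with coefficients in the group $\Z^2$, with the norm that equals 1 on every nonzero element. A polyhedral $d$-chain is a finite sum
$$T=\sum_\sigma(a_\sigma,b_\sigma)[\sigma]$$
over oriented $d$-simplices of a simplicial complex, taken up to subdivision. Its mass is $\M(T)=H^d(\spt T)$, so overlaps are counted once.

We need the following facts on flat chains with coefficients in a complete normed group; see \cite{Fl}, \cite[Section 1]{Wh2} and \cite[Section 6]{Wh1}. All chains lie in a fixed large cube.

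\smallskip

(F1) The image $\varphi_\sharp T$ of a polyhedral chain under a Lipschitz map is a rectifiable flat chain supported in $\varphi(\spt T)$, with boundary $\varphi_\sharp\partial T$. Its mass is the integral of the norm of its multiplicity. For our norm this gives $\M(\varphi_\sharp T)\le H^d(\varphi(\spt T))$.

(F2) A flat chain $S$ of finite mass is the limit in flat norm of polyhedral chains whose masses tend to $\M(S)$. The boundary operator does not increase the flat norm.

(F3) The flat norm of a polyhedral chain $S$ is the infimum of $\M(U)+\M(V)$ over all polyhedral chains $U,V$ with $S=U+\partial V$.

\begin{lem}\label{approx}Let $d\ge2$, and let $T_0$ be a polyhedral $d$-chain in $\R^n$ that has least mass among the polyhedral chains with the same boundary. If $\varphi:\R^n\to\R^n$ is Lipschitz and is the identity near $\spt\partial T_0$, then $H^d(\varphi(\spt T_0))\ge\M(T_0)$.\end{lem}

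\begin{proof}By (F2) there are polyhedral chains $T_k\to\varphi_\sharp T_0$ with $\M(T_k)\to\M(\varphi_\sharp T_0)$. Since $\partial\varphi_\sharp T_0=\partial T_0$, (F3) gives polyhedral chains $U_k,V_k$ with
$$\partial T_k-\partial T_0=U_k+\partial V_k,\qquad \M(U_k)+\M(V_k)\to0.$$
The chain $U_k$ is a cycle. The cone $W_k$ over it from the origin satisfies $\partial W_k=U_k$ and $\M(W_k)\le C\M(U_k)$. So $T_k-V_k-W_k$ has boundary $\partial T_0$, and
$$\M(T_0)\le\M(T_k)+\M(V_k)+\M(W_k).$$
We let $k\to\infty$ and use (F1).\end{proof}

Let $D^i$ be the square $[-\frac12,\frac12]^2$ in $P^i$, oriented by the coordinates $z$ for $i=1$ and $w$ for $i=2$. From now on
\be T_0=(1,0)[D^1]+(0,1)[D^2].\ee
Write $\M_c$ for the mass with respect to $g_c$. Then $\M_c(T_0)=2$ for every $c$.

\begin{defn}We say that $c\in(-1,1)^2$ is admissible if $\M_c(T)\ge2$ for every polyhedral 2-chain $T$ with $\partial T=\partial T_0$.\end{defn}

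\begin{cor}\label{admmin}If $c$ is admissible, then $P$ is minimal for the metric $g_c$.\end{cor}

\begin{proof}Let $\varphi$ be a deformation in $B$. Since $P$ is a cone, we may assume that $B$ lies in the ball of radius $\frac14$ centered at the origin. Lemma \ref{approx} gives
$$2\le H^2(\varphi(D^1\cup D^2))=H^2(\varphi(P\cap B))+2-H^2(P\cap B).\qedhere$$\end{proof}

\begin{lem}\label{mono}If $c$ is admissible, then so is $(c_2,c_1)$, and so is every $c'$ with $|c_1'|\le|c_1|$ and $|c_2'|\le|c_2|$.\end{lem}

\begin{proof}Exchanging the indices 1 and 2 in both $z$ and $w$ sends $T_0$ to $-T_0$, which gives the first claim. The map $w_j\mapsto-w_j$, followed by the automorphism $(a,b)\mapsto(a,-b)$ of $\Z^2$, preserves $T_0$ and changes the sign of $c_j$. So the admissible set is invariant under changes of sign. It is also convex. Indeed $g_c$ is affine in $c$ and $\sqrt{\det}$ is concave on positive $2\times2$ matrices, so $\M_c(T)$ is concave in $c$ for each $T$. The second claim follows.\end{proof}

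\section{A closed complex and its harmonic functions}\label{sec:complex}

In Sections \ref{sec:complex}--\ref{sec:remove} we fix $c\in(-1,1)^2$, a polyhedral chain $T$ with $\partial T=\partial T_0$, and a number $0<\e<\frac12$.

\subsection{The complex}

Let $T_\e$ be the image of $T$ under the dilation of ratio $\e$. Let $\tor^1_\e$ and $\tor^2_\e$ be two copies of $\tor$ with the square $(-\frac\e2,\frac\e2)^2$ removed. We glue the boundary of $\tor^i_\e$ to the curve $\partial(\e D^i)\subset\spt T_\e$ by the identity in coordinates, and triangulate. This gives a finite 2-dimensional complex $K$. Its faces are Euclidean triangles: we use $g_c$ on $\spt T_\e$, and the flat metric on the tori. Its area is
\be\label{area} |K|=2+\e^2(\M_c(T)-2).\ee

We orient the faces, and denote by $(a,b)$ the multiplicity of the chain
$$\widehat T=T_\e+(1,0)[\tor_\e^1]+(0,1)[\tor_\e^2].$$
By construction $\partial\widehat T=0$. We divide the faces into three classes:
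\be N=\{a-b\mbox{ is odd}\},\quad A_+=\{a=b\},\quad A_-=\{a-b\mbox{ is even and nonzero}\}.\ee
The two tori belong to $N$. For $s,t\ge0$, let $\rho=\rho_{s,t}$ be the weight that equals $1$ on $N$, $s$ on $A_+$ and $t$ on $A_-$.

The coordinates $z,w$ on $\spt T_\e$, taken modulo $\Z^2$, extend to continuous piecewise affine maps from $K$ to $\tor$. We set $(z,w)=(y,0)$ on $\tor^1_\e$ and $(z,w)=(0,y)$ on $\tor^2_\e$. Thus $z_j,w_j,u_j,v_j$ become maps from $K$ to $\R/\Z$. On every face the metric is the pull-back of $g_c$. Taking the trace of \eqref{metric} and integrating, we get
\be\label{trace} 2|K|=\sum_{j=1}^2\Big[\frac{1+c_j}2\int_K|du_j|^2+\frac{1-c_j}2\int_K|dv_j|^2\Big].\ee

\subsection{Minimal energies}

We call a function on $K$ Lipschitz if it is continuous, and Lipschitz on each face. Let $\mathcal W$ be the closure of the real Lipschitz functions in $\bigoplus_\sigma W^{1,2}(\sigma)$, the sum being over the faces. For $\xi$ one of the maps $z_j,w_j,u_j,v_j$, set
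\be Q_\xi(s,t)=\inf_{\phi\in\mathcal W}\ \frac12\int_K\rho_{s,t}\,|d\xi+d\phi|^2.\ee

Suppose that $s,t>0$. The inclusion of $\mathcal W$ in $L^2(K)$ is compact, so a Poincar\'e inequality holds on $\mathcal W$ modulo the finite dimensional kernel of $d$. Hence $d\mathcal W$ is closed in $L^2$, and the infimum is attained at some $\phi$. We call $f=\xi+\phi:K\to\R/\Z$ a harmonic representative of $\xi$. It satisfies
\be\label{EL} \int_K\rho\,\langle df,d\psi\rangle=0\quad\mbox{for all }\psi\in\mathcal W.\ee
In particular $f$ is harmonic, hence smooth, in the interior of each face. We will need no regularity along the edges. Also $2Q_\xi$ is the squared distance from $d\xi$ to $d\mathcal W$ in a Hilbert space, so the parallelogram law gives
\be\label{para} Q_{u_j}+Q_{v_j}=2Q_{z_j}+2Q_{w_j}.\ee

For $\xi\in\{u_1,u_2,v_1,v_2\}$ we will work with the excess
\be E_\xi(s,t)=Q_\xi(s,t)-1.\ee
By \eqref{area} and \eqref{trace},
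\be\label{start} 2\e^2(\M_c(T)-2)\ge\sum_{j=1}^2\big[(1+c_j)E_{u_j}(1,1)+(1-c_j)E_{v_j}(1,1)\big].\ee

\begin{lem}\label{basic}Let $\xi\in\{u_1,u_2,v_1,v_2\}$.

(1) $E_\xi\ge-C_0\e^2$ on $[0,\infty)^2$, where $C_0$ is an absolute constant.

(2) $E_\xi$ is nondecreasing in each variable, and is absolutely continuous on bounded segments of $[0,\infty)^2$ parallel to the axes. If $s_k\downarrow s$ and $t_k\downarrow t$, then $E_\xi(s_k,t_k)\to E_\xi(s,t)$.

(3) Let $s,t>0$, and let $f$ be a harmonic representative of $\xi$. Then
$$\partial_sE_\xi(s,t)=\frac12\int_{A_+}|df|^2,\qquad\partial_tE_\xi(s,t)=\frac12\int_{A_-}|df|^2,$$
whenever the derivative in question exists.\end{lem}

\begin{proof}(1) Let $\xi$ be $u_j$ or $v_j$, so that $d\xi=\pm dy_j$ on each $\tor^i_\e$. Let $k\ne j$. Fix $\chi\in C_c^\infty((-1,1)^2)$ with $\chi=1$ near $[-\frac12,\frac12]^2$. The form
$$\beta=dy_k-d\big(\chi(y/\e)y_k\big)$$
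is closed on $\tor$, vanishes near the removed square, and satisfies $\int_\tor|\beta|^2\le1+C_0\e^2$. By Stokes' formula, $\int_{\tor^i_\e}(d\xi+d\phi)\wedge\beta=\pm1$ for Lipschitz $\phi$, and hence for all $\phi\in\mathcal W$. The Cauchy--Schwarz inequality gives
$$\int_{\tor^i_\e}|d\xi+d\phi|^2\ge(1+C_0\e^2)^{-1}\ge1-C_0\e^2.$$
We sum over $i$ and recall that $\rho=1$ on the tori.

(2) $E_\xi$ is an infimum of nondecreasing affine functions of $(s,t)$. So it is nondecreasing, concave and upper semicontinuous, and the claims follow.

(3) Using $f$ as a competitor for the weight $\rho_{s',t}$, we get
$$E_\xi(s',t)\le E_\xi(s,t)+\frac{s'-s}2\int_{A_+}|df|^2\quad\mbox{for all }s'>0.$$
This gives the first formula, and the second is proved in the same way.\end{proof}

\section{An $L^2$ estimate for the number of preimages}\label{sec:L2}

We consider four maps $\ell=(\ell_1,\ell_2):K\to\tor$, and attach a degree $\deg\ell\in\Z^2$ to each of them:
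\be\label{table}\begin{array}{c|cccc}\ell&(z_1,z_2)&(w_1,w_2)&(u_1,u_2)&(u_1,v_2)\\ \hline \deg\ell&(1,0)&(0,1)&(1,1)&(1,-1)\end{array}\ee
In this section we fix $s,t>0$ and one of these maps. Let $f=(f_1,f_2):K\to\tor$, where $f_j$ is a harmonic representative of $\ell_j$. For $y\in\tor$, let $F(y)$ be the set of points $p$ interior to a face such that $f(p)=y$ and $Jf(p)\ne0$. The area formula, applied in each open face, says that
\be\label{areaf}\int_K h\,|Jf|=\int_\tor\sum_{p\in F(y)}h(p)\,dy\ee
for Borel functions $h\ge0$. As $Jf$ is integrable, $F(y)$ is finite for almost every $y$. The weighted number of preimages is the integrable function
\be n(y)=\sum_{p\in F(y)}\rho(p).\ee

\begin{lem}\label{degree}For almost every $y\in\tor$,
$$\sum_{p\in F(y)}\operatorname{sign}(Jf(p))\,(a(p),b(p))=\deg\ell.$$\end{lem}

\begin{proof}Regard $\ell$ first as a linear map from $\R^4$ to $\R^2$. The images of $T$ and $T_0$ are 2-chains in $\R^2$ with the same boundary, so they are equal. Hence we may replace $T$ by $T_0$ when we compute $\ell_\sharp\widehat T$. The two tori are then complete, and we find $\ell_\sharp\widehat T=(\deg\ell)[\tor]$.

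If $\phi:K\to\R^2$ is Lipschitz, the map $\tilde f=\ell+\phi$ is homotopic to $\ell$. Since $\widehat T$ is a cycle and every 2-form on $\tor$ is closed,
$$\int_K(a,b)\,\psi(\tilde f)\,J\tilde f=\deg\ell\int_\tor\psi\quad\mbox{for all }\psi\in C^\infty(\tor).$$
By the definition of $\mathcal W$, a sequence of such maps tends to $f$ almost everywhere, with differentials converging in $L^2$. So the identity holds for $f$ too. The lemma follows from \eqref{areaf}.\end{proof}

The inequality $|Jf|\le\frac12(|df_1|^2+|df_2|^2)$ and \eqref{areaf} give $Q_{\ell_1}+Q_{\ell_2}\ge\int_\tor n$. The next proposition improves this by using \eqref{EL}.

\begin{pro}\label{L2}We have
$$\big(Q_{\ell_1}(s,t)+Q_{\ell_2}(s,t)\big)^2\ge\int_\tor n^2.$$\end{pro}

\begin{proof}Define a matrix $S=(S_{jk})$ of finite measures on $\tor$ by
$$\int_\tor\psi\,dS_{jk}=\int_K\psi(f)\,\rho\,\langle df_j,df_k\rangle.$$
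It is symmetric and positive semidefinite, and $\operatorname{tr}S(\tor)=2(Q_{\ell_1}+Q_{\ell_2})$.

Let $\psi\in C^\infty(\tor)$. The approximation used in the last proof shows that $\psi\circ f\in\mathcal W$. So \eqref{EL} gives
\be\label{divfree}\sum_k\int_\tor\partial_k\psi\,dS_{jk}=\int_K\rho\,\langle df_j,d(\psi\circ f)\rangle=0.\ee
That is, the rows of $S$ are divergence-free.

The set where $Jf=0$ makes a positive semidefinite contribution to $S$. Dropping it and using \eqref{areaf}, we get $S\ge S_0(y)\,dy$ in the sense of symmetric matrices, where
$$S_0(y)=\sum_{p\in F(y)}\frac{\rho(p)}{|Jf(p)|}\big(\langle df_j(p),df_k(p)\rangle\big)_{j,k}.$$
The term indexed by $p$ has determinant $\rho(p)^2$. On positive semidefinite $2\times2$ matrices, $\sqrt{\det}$ is concave and homogeneous of degree one, hence superadditive and monotone. Therefore $\sqrt{\det S_0}\ge n$.

Let $\theta_r\ge0$ be a smooth approximate identity on $\tor$, and set $S^r=S*\theta_r$. By monotonicity and Jensen's inequality,
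\be\label{jensen}\sqrt{\det S^r}\ge\sqrt{\det(S_0*\theta_r)}\ge n*\theta_r.\ee
By \eqref{divfree} the smooth forms $\beta_j=S^r_{j1}dy_2-S^r_{j2}dy_1$ are closed, so each is cohomologous to its average. Since $\beta_1\wedge\beta_2=\det S^r\,dy_1\wedge dy_2$, we obtain
$$\int_\tor\det S^r=\det\int_\tor S^r=\det S(\tor)\le\Big(\frac12\operatorname{tr}S(\tor)\Big)^2.$$
We combine this with \eqref{jensen}, let $r\to0$, and use Fatou's lemma.\end{proof}

\begin{cor}\label{ortho}For all $s,t\ge0$, we have $E_{u_1}+E_{u_2}+E_{v_1}+E_{v_2}\ge0$ at $(s,t)$.\end{cor}

\begin{proof}By Lemma \ref{basic}(2) we may assume that $s,t>0$. Take $\ell=(z_1,z_2)$ or $(w_1,w_2)$. By Lemma \ref{degree}, the sum of $a-b$ over $F(y)$ is odd for almost every $y$. So $F(y)$ meets $N$, and $n(y)\ge1$. Hence $Q_{z_1}+Q_{z_2}\ge1$ and $Q_{w_1}+Q_{w_2}\ge1$. We conclude by \eqref{para}.\end{proof}

\section{Removing the overlaps}\label{sec:remove}

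We now compare the excesses for different weights. Set
\be \eta=C_0^2\e^4.\ee
This error term is negligible compared to the factor $\e^2$ in \eqref{start}.

\begin{lem}\label{diffineq}Let $(e_1,e_2)$ be one of the following pairs of functions of $r\in[0,1]$:

(i) $e_1(r)=E_{u_1}(r,1)$ and $e_2(r)=E_{u_2}(r,1)$;

(ii) $e_1(r)=E_{u_1}(s,r)$ and $e_2(r)=E_{v_2}(s,r)$, where $s>0$ is fixed.

\noindent Then for almost every $r\in(0,1)$,
\be\label{ode} -(e_1+e_2)\le\frac{4-r^2}2\sqrt{e_1'e_2'}+\eta.\ee\end{lem}

\begin{proof}Fix $r\in(0,1)$ at which $e_1$ and $e_2$ are differentiable. In case (i), take $\ell=(u_1,u_2)$, $\rho=\rho_{r,1}$ and $A=A_+$. In case (ii), take $\ell=(u_1,v_2)$, $\rho=\rho_{s,r}$ and $A=A_-$. In both cases $\rho=r$ on $A$. With the notation of Section \ref{sec:L2}, we claim that for almost every $y$,
\be\label{claim} F(y)\cap A=\emptyset\quad\Longrightarrow\quad n(y)\ge2.\ee

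Suppose that $F(y)$ misses $A$, and that the conclusion of Lemma \ref{degree} holds at $y$.

In case (i), all points of $F(y)$ have weight 1, and their signed multiplicities add up to $(1,1)$. So $F(y)$ is not empty. It is not a single point either, because such a point would lie in $A_+$.

In case (ii), the signed values of $a-b$ on $F(y)$ add up to 2. Points of $A_+$ contribute 0, and points of $N$ contribute odd integers. So $F(y)$ contains at least two points of $N$. This proves \eqref{claim}.

If $F(y)$ meets $A$, then $n(y)\ge r$. By \eqref{areaf}, the Cauchy--Schwarz inequality and Lemma \ref{basic}(3), the set of such $y$ has measure at most
$$\int_A|Jf|\le\Big(\int_A|df_1|^2\Big)^{1/2}\Big(\int_A|df_2|^2\Big)^{1/2}=2\sqrt{e_1'e_2'}.$$
Set $\delta=-(e_1+e_2)$, so that $Q_{\ell_1}+Q_{\ell_2}=2-\delta$. Proposition \ref{L2} gives
$$(2-\delta)^2\ge4-2(4-r^2)\sqrt{e_1'e_2'},$$
that is,
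$$\delta\le\frac{4-r^2}2\sqrt{e_1'e_2'}+\frac{\delta^2}4.$$
If $\delta\le0$, then \eqref{ode} is trivial. Otherwise $0<\delta\le2C_0\e^2$ by Lemma \ref{basic}(1), and $\delta^2/4\le\eta$.\end{proof}

\begin{lem}\label{integrate}Let $e_1,e_2$ be nondecreasing absolutely continuous functions on $[0,1]$ that satisfy \eqref{ode} almost everywhere. Then for $0<\lambda\le1$,
$$(2+\lambda)^2e_1(1)+(1+2\lambda)^2e_2(1)\ge3e_1(0)+3\lambda^2e_2(0)-6\eta.$$\end{lem}

\begin{proof}Set
$$p_1(r)=\frac{(2+\lambda r)^2}{4-r^2},\qquad p_2(r)=\frac{(r+2\lambda)^2}{4-r^2}.$$
Then $p_1-p_2=1-\lambda^2$, and
$$p_1'=p_2'=\frac{4(2+\lambda r)(r+2\lambda)}{(4-r^2)^2}=\frac{4\sqrt{p_1p_2}}{4-r^2}.$$
Hence, almost everywhere,
$$\begin{aligned}(p_1e_1+p_2e_2)'&=p_1e_1'+p_2e_2'+p_1'(e_1+e_2)\\
&\ge p_1e_1'+p_2e_2'-2\sqrt{p_1p_2e_1'e_2'}-\eta p_1'\ \ge\ -\eta p_1'.\end{aligned}$$
We integrate over $[0,1]$, note that $p_1(1)-p_1(0)\le2$, and multiply by 3.\end{proof}

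We group the four excesses into two pairs:
\be X=E_{u_1}+E_{v_2},\qquad Y=E_{u_2}+E_{v_1}.\ee

\begin{pro}\label{steps}(1) For $0<\lambda\le1$,
$$\big[(2+\lambda)^2E_{u_1}+(1+2\lambda)^2E_{u_2}+3\lambda^2E_{v_1}+3E_{v_2}\big](1,1)\ge3\big[X+\lambda^2Y\big](0,1)-6\eta.$$

(2) For $\frac13\le\lambda^2\le1$,
$$3\big[X+\lambda^2Y\big](0,1)\ge-2\eta.$$\end{pro}

\begin{proof}For (1), we apply Lemma \ref{integrate} to the pair (i) of Lemma \ref{diffineq}, and use $E_{v_j}(1,1)\ge E_{v_j}(0,1)$.

For (2), we apply Lemma \ref{integrate}, with parameter 1, to the pair (ii). This gives $9X(s,1)\ge3X(s,0)-6\eta$ for $s>0$. Letting $s\downarrow0$, we get
$$X(0,1)\ge\tfrac13X(0,0)-\tfrac23\eta.$$
We also have $X(0,1)\ge X(0,0)$ by monotonicity. Since $\frac13\le\lambda^2\le1$, a convex combination of these two inequalities yields
$$X(0,1)\ge\lambda^2X(0,0)-\tfrac23\eta.$$
Finally $Y(0,1)\ge Y(0,0)\ge-X(0,0)$, by monotonicity and Corollary \ref{ortho}.\end{proof}

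\section{Lawlor's surfaces}\label{sec:lawlor}

The construction in this section is due to Lawlor \cite{La89,La94}. We give the details in $\R^4$, because Theorem \ref{more}(2) needs the area estimate at the threshold.

Let $0<\a_1\le\a_2\le\frac\pi2$ with $\a_1+\a_2<\pi$, and set
\be\label{lambda}\gamma=\frac{\a_1+\a_2}2,\qquad\zeta=e^{i\gamma},\qquad\lambda=\frac{\sin(\a_1/2)}{\sin(\a_2/2)}\in(0,1].\ee
By the law of sines,
\be\label{args}\arg(1+\lambda\zeta)=\frac{\a_1}2,\qquad\arg(\lambda+\zeta)=\frac{\a_2}2.\ee
We identify $\R^4$ isometrically with $\C^2$, with coordinates $Z_1,Z_2$, in such a way that $P^1=e^{i\a_1/2}\R\times e^{i\a_2/2}\R$ and $P^2$ is its complex conjugate. Set
$$m_1(h)=\cosh h+\lambda\zeta\sinh h,\qquad m_2(h)=\lambda\cosh h+\zeta\sinh h.$$
In polar coordinates $(e^h,\theta)$ on $\R^2$, define $\Psi^1:\R^2\to\C^2$ by
\be\Psi^1=\begin{cases}(e^h\cos\theta,\ \lambda e^h\sin\theta)&\mbox{for }h\le0,\\ (m_1(h)\cos\theta,\ m_2(h)\sin\theta)&\mbox{for }h\ge0,\end{cases}\ee
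and let $\Psi^2$ be the conjugate map. Lawlor's surface is
$$\Sigma=\Psi^1(\R^2)\cup\Psi^2(\R^2).$$
Both maps send the unit disc onto the same filled ellipse, of area $\pi\lambda$. When $\gamma=\frac\pi3$, the three sheets of $\Sigma$ meet at $120^\circ$ along the boundary of the ellipse.

\begin{lem}\label{lawlor}For $R\ge1$ there is a deformation $\Sigma_R$ of $P$ in a ball $B_R$, centered at $0$ and of radius at least $R$, such that
$$H^2(\Sigma_R\cap B_R)\le H^2(P\cap B_R)+(1-2\cos\gamma)\pi\lambda+O(e^{-2R}).$$
On any bounded set, $\Sigma_R$ coincides with $\Sigma$ for $R$ large.\end{lem}

\begin{proof}Write $m_1$ and $m_2$ as combinations of $e^h$ and $e^{-h}$. Multiply the terms in $e^{-h}$ by $\chi(h-R)$, where $\chi$ is smooth, equals 1 on $(-\infty,0]$ and vanishes on $[1,\infty)$. This defines maps $\Psi^i_R$, and we set $\Sigma_R=\Psi^1_R(\R^2)\cup\Psi^2_R(\R^2)$. The last claim of the lemma is clear.

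By \eqref{args}, for $h\ge R+1$ the map $\Psi_R^i$ coincides with a linear isomorphism $L^i:\R^2\to P^i$. The two maps $\Psi^i_R\circ(L^i)^{-1}$ fix the origin. So they define a Lipschitz map on $P$, which is the identity outside a compact set. Take $B_R$ large enough to contain this set and its image in its interior. We extend the map by the identity outside $B_R$, then to a Lipschitz map on $B_R$, and compose it there with the nearest point projection onto $B_R$. This shows that $\Sigma_R$ is a deformation of $P$ in $B_R$.

The constant forms
$$\omega^1=\operatorname{Re}(\bar\zeta\,dZ_1\wedge dZ_2),\qquad\omega^2=\operatorname{Re}(\zeta\,dZ_1\wedge dZ_2)$$
are at most 1 on unit simple 2-vectors, and $\omega^i$ is the area form of $P^i$, oriented by $L^i$. We have $m_1'=\zeta\overline m_2$ and $m_2'=\zeta\overline m_1$. It follows that for $h>0$ the vectors $\partial_h\Psi^1$ and $\partial_\theta\Psi^1$ are orthogonal, and
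$$|\partial_h\Psi^1|^2=|\partial_\theta\Psi^1|^2=|m_2|^2\cos^2\theta+|m_1|^2\sin^2\theta=\omega^1(\partial_h\Psi^1,\partial_\theta\Psi^1).$$
So $(\Psi_R^i)^*\omega^i$ is the area element of $\Psi^i_R$ for $0<h<R$, and also for $h>R+1$.

The part $R<h<R+1$ has area $O(e^{2R})$, and its tangent planes are within $O(e^{-2R})$ of $P^i$. Since $\omega^i$ has a maximum at $P^i$, it equals $1-O(e^{-4R})$ on these planes. So the area of this part exceeds the integral of $\omega^i$ by $O(e^{-2R})$. On the unit disc, the integral of $(\Psi_R^i)^*\omega^i$ is $\pi\lambda\cos\gamma$.

By Stokes' formula, the integral of $(\Psi^i_R)^*\omega^i$ over $(L^i)^{-1}(B_R)$ is $H^2(P^i\cap B_R)$. Therefore
$$H^2\big(\Psi_R^i(\{h\ge0\})\cap B_R\big)\le H^2(P^i\cap B_R)-\pi\lambda\cos\gamma+O(e^{-2R}).$$
We sum over $i$, and add the area of the ellipse once.\end{proof}

\begin{cor}[Lawlor \cite{La94}]\label{necessary}If $\a_1>0$ and $\a_1+\a_2<\frac{2\pi}3$, then $P$ is not minimal.\end{cor}

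\begin{proof}Here $2\cos\gamma>1$, so $\Sigma_R$ is a better competitor for $R$ large.\end{proof}

\section{Conclusion}\label{sec:concl}

\begin{pro}\label{adm}If $\a_*\le\a_1\le\a_2\le\frac\pi2$ and $\a_1+\a_2\ge\frac{2\pi}3$, then $c=(\cos\a_1,\cos\a_2)$ is admissible.\end{pro}

\begin{proof}The angles $\a_1'=\min\{\a_1,\frac\pi3\}$ and $\a_2'=\frac{2\pi}3-\a_1'$ satisfy $\a_j'\le\a_j$. So by Lemma \ref{mono} we may assume that $\a_1+\a_2=\frac{2\pi}3$ and $\a_*\le\a_1\le\frac\pi3$.

Let $\lambda$ be as in \eqref{lambda}. Since $\zeta=e^{i\pi/3}$, \eqref{args} reads
$$\tan\frac{\a_1}2=\frac{\sqrt3\,\lambda}{2+\lambda},\qquad\tan\frac{\a_2}2=\frac{\sqrt3}{1+2\lambda}.$$
In particular $\a_1$ increases with $\lambda$, and $\a_1=\a_*$ for $\lambda=1/\sqrt3$. So $\frac13\le\lambda^2\le1$. With $\kappa=2(1+\lambda+\lambda^2)$, the same formulas give
$$\begin{aligned}\kappa(1+c_1)&=(2+\lambda)^2,&\qquad\kappa(1-c_1)&=3\lambda^2,\\ \kappa(1+c_2)&=(1+2\lambda)^2,&\kappa(1-c_2)&=3.\end{aligned}$$
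These are the coefficients in Proposition \ref{steps}(1).

Let $T$ be a polyhedral chain with $\partial T=\partial T_0$, and let $0<\e<\frac12$. By \eqref{start} and the two parts of Proposition \ref{steps},
$$2\kappa\e^2(\M_c(T)-2)\ge3\big[X+\lambda^2Y\big](0,1)-6\eta\ge-8\eta=-8C_0^2\e^4.$$
We divide by $\e^2$ and let $\e\to0$. This gives $\M_c(T)\ge2$.\end{proof}

\noindent\textbf{Proof of Theorems \ref{equal} and \ref{main}.} The condition \eqref{morgan} is sufficient when $\a_1\ge\a_*$, by Proposition \ref{adm} and Corollary \ref{admmin}. It is necessary whenever $\a_1>0$, by Corollary \ref{necessary}. Since $\a_*<\frac\pi3$, both theorems follow.\hfill$\Box$

\bigskip

\noindent\textbf{Proof of Theorem \ref{more}.} (1) Let $\varphi$ be the deformation. As in Corollary \ref{admmin}, we may assume that $B$ lies in the ball of radius $\frac14$ centered at the origin. Then $G=\varphi(D^1\cup D^2)$ is compact and rectifiable, and $H^2(G)=2$. It is enough to show that $G\supset D^1\cup D^2$.

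By Proposition \ref{adm} and Lemma \ref{mono}, every $c'$ near $c$ is admissible. By Lemma \ref{approx}, $G$ has area at least 2 for each of these metrics $g_{c'}$. Fix $j$, and let $\mu_1,\mu_2$ be the eigenvalues, with respect to $g_c$, of the quadratic form $2z_jw_j$ on the approximate tangent plane $T_xG$. Replacing $c_j$ by $c_j\pm\tau$, with $\tau>0$ small, multiplies the area element by
$$\sqrt{(1\pm\tau\mu_1)(1\pm\tau\mu_2)}\le1\pm\tfrac\tau2(\mu_1+\mu_2).$$
We integrate and add the two inequalities. The left side is at least 4 and the right side equals 4, so $\mu_1=\mu_2$ almost everywhere. But $z_jw_j$ vanishes at some nonzero vector of any plane. Hence $\mu_1=\mu_2=0$, and either $z_j$ or $w_j$ vanishes on $T_xG$.

So almost every $T_xG$ is one of the four planes $P^1$, $P^2$, $\{z_1=w_2=0\}$, $\{w_1=z_2=0\}$. The map $z$ has Jacobian 1 on the first of these and 0 on the others. By a degree argument $z(G)$ contains $[-\frac12,\frac12]^2$, so $T_xG=P^1$ on a set of measure at least 1. The same holds for $P^2$. Since $H^2(G)=2$, almost every $T_xG$ is $P^1$ or $P^2$.

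The integral current $V=\varphi_\sharp[D^1]$ is carried by $G$, and has the same boundary as $[D^1]$. Let $\psi,\chi\in C^\infty(\R^2)$, with $\psi(0)=1$. The form $d(\psi(w))\wedge dz_2$ vanishes on $P^1$ and on $P^2$. Hence
$$V\big(\psi(w)\,\partial_1\chi(z)\,dz_1\wedge dz_2\big)=\partial V\big(\psi(w)\chi(z)\,dz_2\big)=\int_{D^1}\partial_1\chi.$$
Let $\psi$ tend boundedly to the indicator function of $\{0\}$. As $\partial_1\chi$ is an arbitrary smooth function, the restriction of $V$ to $P^1$ is $[D^1]$. So $D^1\subset G$, and similarly $D^2\subset G$.

(2) Suppose that a deformation $\varphi$ in a ball $B$ lowers $H^2(\Sigma\cap B)$ by some $\delta>0$. For $R$ large we have $B\subset B_R$ and $\Sigma_R\cap B=\Sigma\cap B$. Then $\varphi(\Sigma_R)$ is a deformation of $P$ in $B_R$. Since $2\cos\gamma=1$, Lemma \ref{lawlor} gives
$$H^2(\varphi(\Sigma_R)\cap B_R)\le H^2(P\cap B_R)-\delta+O(e^{-2R}).$$
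For $R$ large this contradicts Theorem \ref{main}.\hfill$\Box$

\bigskip

Because the inequality was proved for chains, it passes to products by slicing. This gives Morgan's criterion for a family of pairs in each dimension.

\begin{thm}Let $m\ge3$, and let $P=P^1\cup P^2\subset\R^4$ have characteristic angles $\a_2\ge\a_1\ge\a_*$. Then the union of two $m$-planes $P\times\R^{m-2}$ is minimal in $\R^{m+2}$ if and only if $\a_1+\a_2\ge\frac{2\pi}3$.\end{thm}

\begin{proof}Assume \eqref{morgan}, and set $I=[-\frac12,\frac12]^{m-2}$. Let $T$ be a polyhedral $m$-chain with the same boundary as $T_0\times[I]$. For almost every $x\in I$, the slice of $T$ by $\R^4\times\{x\}$ is a polyhedral 2-chain with boundary $\pm\partial T_0$. Its mass is at least 2 by Proposition \ref{adm}. The coarea formula gives $\M(T)\ge2=\M(T_0\times[I])$. Minimality follows from Lemma \ref{approx}, as in Corollary \ref{admmin}.

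If \eqref{morgan} fails, let $\varphi$ be a deformation that lowers the area of $P$ by $\delta>0$. We apply $\varphi$ in the slices over the dilated cube $LI$, and interpolate linearly to the identity over a collar of width 1. The gain is $\delta L^{m-2}$ and the loss is $O(L^{m-3})$. So $P\times\R^{m-2}$ is not minimal.\end{proof}

\begin{rem}\label{open}The restriction $\a_1\ge\a_*$ was used only in Proposition \ref{steps}(2). It is not needed when $A_-$ is empty. In that case \eqref{claim} and Proposition \ref{L2} give $X\ge0$, and then $X+\lambda^2Y\ge\lambda^2(X+Y)\ge0$ for all $\lambda\le1$. So on the whole line $\a_1+\a_2=\frac{2\pi}3$, a polyhedral chain that beats the two planes must have faces where $a-b$ is even and nonzero. The first removal discards the positive contribution of these faces to the matrix $S$. Recovering it is a possible way to the remaining range $\frac\pi6\le\a_1<\a_*$, but we have not been able to do so.\end{rem}

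\begin{thebibliography}{99}

\bibitem{Al76} F. J. Almgren, Existence and regularity almost everywhere of solutions to elliptic variational problems with constraints, \emph{Mem. Amer. Math. Soc.} 4 (1976), no. 165.

\bibitem{DJT} G. David, H\"older regularity of two-dimensional almost-minimal sets in $\R^n$, \emph{Ann. Fac. Sci. Toulouse Math.} 18 (2009), 65--246.

\bibitem{DEpi} G. David, $C^{1+\alpha}$-regularity for two-dimensional almost-minimal sets in $\R^n$, \emph{J. Geom. Anal.} 20 (2010), 837--954.

\bibitem{DP} G. De Philippis and A. Pigati, Michael--Simon inequality for anisotropic energies close to the area via multilinear Kakeya-type bounds, arXiv:2601.10647.

\bibitem{FT} B. Firester and R. Tsiamis, The anisotropic Michael--Simon inequality, arXiv:2608.31164.

\bibitem{Fl} W. H. Fleming, Flat chains over a finite coefficient group, \emph{Trans. Amer. Math. Soc.} 121 (1966), 160--186.

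\bibitem{HLZ} S. Huang, X. Liang and Z. Zhang, On the Almgren minimality of products of simplex-skeleton cones, arXiv:2610.27845.

\bibitem{La89} G. Lawlor, The angle criterion, \emph{Invent. Math.} 95 (1989), 437--446.

\bibitem{La94} G. Lawlor, Pairs of planes which are not size-minimizing, \emph{Indiana Univ. Math. J.} 43 (1994), 651--661.

\bibitem{LM} G. Lawlor and F. Morgan, Paired calibrations applied to soap films, immiscible fluids, and surfaces or networks minimizing other norms, \emph{Pacific J. Math.} 166 (1994), 55--83.

\bibitem{Li13} X. Liang, Almgren-minimality of unions of two almost orthogonal planes in $\R^4$, \emph{Proc. Lond. Math. Soc.} 106 (2013), 1005--1059; arXiv:1103.1468.

\bibitem{LiTop} X. Liang, Topological minimal sets and their applications, arXiv:1103.3871.

\bibitem{LiHigh} X. Liang, On the topological minimality of unions of planes of arbitrary dimension, arXiv:1312.3489.

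\bibitem{YY} X. Liang, Almgren and topological minimality for the set $Y\times Y$, \emph{J. Funct. Anal.} 266 (2014), 6007--6054.

\bibitem{Li18} X. Liang, Minimality for unions of 2-dimensional minimal cones with non-isolated singularities, arXiv:1808.09687.

\bibitem{Mi} G. W. Milton, \emph{The Theory of Composites}, Cambridge University Press, 2002.

\bibitem{Mo93} F. Morgan, Soap films and mathematics, \emph{Proc. Sympos. Pure Math.} 54, Part 1 (1993), 375--380.

\bibitem{Na} D. Nance, Sufficient conditions for a pair of $n$-planes to be area-minimizing, \emph{Math. Ann.} 279 (1987), 161--164.

\bibitem{Se} D. Serre, Divergence-free positive symmetric tensors and fluid dynamics, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 35 (2018), 1209--1234.

\bibitem{Ta} J. E. Taylor, The structure of singularities in soap-bubble-like and soap-film-like minimal surfaces, \emph{Ann. of Math.} 103 (1976), 489--539.

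\bibitem{Wh1} B. White, The deformation theorem for flat chains, \emph{Acta Math.} 183 (1999), 255--271.

\bibitem{Wh2} B. White, Rectifiability of flat chains, \emph{Ann. of Math.} 150 (1999), 165--184.

\end{thebibliography}
\end{document}
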